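# Motivic Fourier transforms on division algebras of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrushovski and Kazhdan proved that the motivic Fourier transform preserves the matching of invariant test functions on two cyclic division algebras of prime degree, after the classes of all group varieties are inverted. We prove this in every degree and over every field, inverting only the affine line. The proof is purely local.

## 1. Results

Let $L/k$ be a cyclic field extension of degree $n$, and let $g,\dot g$ be generators of its Galois group. Put $F=k((t))$ and
$$D=L((s)),\qquad sa=g(a)s\quad(a\in L),\qquad s^n=t .$$
Define $\dot D$ in the same way from $\dot g$. Both are central division algebras of degree $n$ over $F$. Dotted symbols refer to $\dot D$.

Let $v$ be the valuation with $v(s)=1$. Put $\mathfrak p^i=\{v\ge i\}$ and $\mathrm{gr}^i=\mathfrak p^i/\mathfrak p^{i+1}$. Let $\langle x,y\rangle\in k$ be the constant term of $\operatorname{Trd}(xy)$. The annihilator of $\mathfrak p^i$ is $\mathfrak p^{1-i}$.

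Call a field $K\supset k$ *admissible* if $L\otimes_kK$ is a field. Then $D_K=D\otimes_FK((t))$ is again a division algebra.

We use the Grothendieck ring of varieties with exponentials ([HK, §3], [CL, §1.1]). Its generators $[V,h]$, with $h:V\to\mathbb A^1$, are written $\sum_{x\in V}\psi(h(x))$. They are subject to isomorphism, cut-and-paste, and $[V\times\mathbb A^1,\mathrm{pr}_2]=0$. For admissible $K$, let $R(K)$ be obtained from this ring over $K$ by inverting $\mathbb L=[\mathbb A^1,0]$ and setting $[V,h]=0$ whenever $V$ has no point over an admissible field.

A *test function* on $D$ is an element of the relative Grothendieck ring, with $\mathbb L$ inverted, over some affine space $\mathfrak p^{-J}/\mathfrak p^J$. It has a value in $R(K)$ at each point of $D_K$. Integrals are normalized by $\operatorname{vol}(\mathfrak p^i)=\mathbb L^{-ni}$, and
$$\mathcal F\phi(Y)=\int_D\phi(x)\,\psi\langle x,Y\rangle\,dx .$$
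Test functions $\phi,\dot\phi$ *match* if $\phi(x)=\dot\phi(\dot x)$ in $R(K)$ whenever $K$ is admissible and $x\in D_K$, $\dot x\in\dot D_K$ have the same reduced characteristic polynomial.

### Previous results

The main theorem of Hrushovski and Kazhdan [HK] says that $\mathcal F$ preserves matching when **$n$ is prime**, $k$ is perfect, and **the classes of all group varieties are inverted**, together with certain classes attached to generalized Jacobians. Their proof is global and uses motivic Poisson summation. I know of no later extension of this theorem.

The numerical counterparts over locally compact fields are classical. They include the Jacquet–Langlands correspondence [DKV, Ba] and the compatibility of the $p$-adic Fourier transform with inner twisting [Wa, KP]. These have global proofs and do not give identities in a Grothendieck ring. The motivic fundamental lemma [FLW] concerns a different identity.

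### New results

**Theorem A.** *For every field $k$ and every $n$, if $\phi$ and $\dot\phi$ match, then $\mathcal F\phi$ and $\mathcal F\dot\phi$ match.*

The degree may be composite and divisible by the characteristic. Nothing except $\mathbb L$ is inverted, not even $n$.

With this notion of matching the coefficient ring is optimal. Inverting $\mathbb L$ is needed to define $\mathcal F$. A variety $V$ without admissible points maps piecewise to the spectra of fields $k\subsetneq L'\subset L$, and hence to non-admissible closed points of $\mathfrak p^0/\mathfrak p^1$. This turns $[V,h]$ into a test function that matches $0$ and has $\mathcal F\phi(0)=\mathbb L^{-n}[V,h]$. So $[V,h]$ must be killed, as it also is in [HK].

We prove a finer statement. Commuting pairs $p\in D^2$ and $\dot p\in\dot D^2$ *match* if an $F$-isomorphism $F[p]\to F[\dot p]$ takes $p$ to $\dot p$. For $j\in\mathbb Z$ define the Zak transform
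$$Z_j(X,Y)=\int_{\mathfrak p^j}\phi(X+u)\,\psi\langle u,Y\rangle\,du .$$

**Theorem B.** *If $\phi$ and $\dot\phi$ match, then $Z_j(p)=\dot Z_j(\dot p)$ in $R(K)$ for all $j$, all admissible $K$, and all matching commuting pairs $p\in D_K^2$, $\dot p\in\dot D_K^2$.*

Theorem A is the case $X=0$, $j\ll0$.

Define $R^0(K)$ like $R(K)$, but without exponentials. Appendix 3 of [HK] suggests that the following may hold in prime degree with group classes inverted.

**Corollary C.** *For every $n$, additive convolution preserves the matching of $R^0$-valued test functions.*

We make no claim about multiplicative convolution.

### Method

We prove Theorem B by descending induction on $j$. Each step is a finite-dimensional Fourier transform, which we compare for $D$ and $\dot D$ by a linear change of variables.

The $Z_j$ are the lattice models of the Heisenberg representation [MVW]. The cores of §3 are a two-variable version of approximation by minimal elements and simple strata, due to Koch, Zink and Bushnell–Kutzko [BK]. Comparing inner forms through a twisted Galois action, as in §4, is also used in [BH].

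## 2. Conventions

### 2.1. Motivic sums

We use linearity, Fubini, linear changes of variables, the rule $\psi(a+b)=\psi(a)\psi(b)$, and the vanishing of $\sum_x\psi(\lambda(x))$ for a nonzero linear form $\lambda$. We also use the following principle (compare [CL, §1.1]).

**Lemma 1.** *A motivic function on a $K$-variety that vanishes at all admissible points has sum $0$ in $R(K)$.*

*Proof.* A field is non-admissible exactly when it contains some $L'$ with $k\subsetneq L'\subset L$. Hence a variety has no admissible points exactly when it maps piecewise to spectra of such fields.

By noetherian induction it suffices to treat some nonempty open subset of an integral variety. If the generic point is not admissible, some such subset has no admissible points. Otherwise, spread out the finitely many relations, including the piecewise maps just mentioned, that express vanishing at the generic point. ∎

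No other property of $R$ is used for Theorem B. So the proof applies equally to the localized coefficient systems of [HK], and to complex-valued functions when $k$ is finite.

### 2.2. Brauer classes

We have $[\dot D]=\alpha[D]$ in $\operatorname{Br}F$ for an odd integer $\alpha$ prime to $n$. The algebra attached to $\dot g^{-1}$ is the opposite of $\dot D$, and passing to it changes none of the statements. So we assume
$$\alpha\equiv1\pmod 4 .$$
This assumption is symmetric in $D$ and $\dot D$, as one sees by inverting $\alpha$ modulo $4n$.

The two algebras have the same splitting fields, hence the same maximal subfields. So every element or commuting pair has a match, unique up to conjugacy by Skolem–Noether. In particular, matching functions are conjugation invariant.

### 2.3. Subfields

A field $F\subset E\subset D$ has the form $k_E((\varpi_E))$, where $k_E$ is the algebraic closure of $k$ in $E$. Its degree over $F$ is $n[k_E:k]/v(\varpi_E)$. Hence $[k_E:k]\le v(\varpi_E)$, with equality exactly when $E$ is maximal. We then call the common value the *type* of $E$. This gives the following criterion.

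**(M)** If $E$ has residue degree at least $d$ and contains an element of valuation $d>0$, then $E$ is maximal of type $d$, and that element is a uniformizer of $E$.

Let $\ell\subset D$ be a field of finite degree $d$ over $k$. Its centralizer $D^\ell$ is conjugate to $L((s^d))$. It is therefore an algebra of the same kind as $D$, with base field $\ell$ and valuation $v/d$. Its $\ell$-valued pairing has trace $\langle\,,\rangle$. If $\ell$ is also embedded in $\dot D$, then $[\dot D^\ell]=\alpha[D^\ell]$. So results about $D,\dot D$ apply to $D^\ell,\dot D^\ell$.

If $\ell/k$ is Galois, every $\ell\otimes_k\ell$-module is the direct sum of its *isotypic parts* $\{z: za=\gamma(a)z\ \text{for all } a\in\ell\}$, where $\gamma\in\operatorname{Gal}(\ell/k)$. The module $\mathrm{gr}^i$ is isotypic for $g^i$.

### 2.4. Extension of constants

Sections 3–5 are written over $k$ and apply over every admissible field. Their constructions commute with admissible extension: the modules involved are defined by linear conditions, and choices made over $k$ remain valid.

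A subscript $L$ means $\otimes_kL$, with the pairing extended $L$-bilinearly. A polynomial identity valid over all admissible fields also holds over $L$, since a rational function field over $k$ is infinite and admissible.

## 3. Boxes

For a pair $p\in D^2$ write $z\cdot p=zpz^{-1}$ and $[z,p]=zp-pz$. Let $B=p+\Lambda$ be a coset of $\Lambda=\mathfrak p^{j_1}\oplus\mathfrak p^{j_2}$, and let $G\subset D^\times$ be its stabilizer. Put
$$A^i=\{z\in\mathfrak p^i:[z,p]\in\mathfrak p^i\Lambda\},\qquad A=A^0,\qquad U=1+(A\cap\mathfrak p).$$
The $A^i$ are decreasing $k[[t]]$-lattices that depend only on $B$, and $A^iA^l\subset A^{i+l}$. A nonzero $z$ lies in $G$ exactly when $z\in A^{v(z)}$. The ring $A$ is local, with maximal ideal $A\cap\mathfrak p$.

**Lemma 2.** *(a) If $C\subset D$ is an $F$-subalgebra with $C^\times\subset G$, then $B$ contains a pair commuting with $C$.*

*(b) If $\varpi\in G$ has valuation $1$, then $B$ contains a pair lying in the maximal subfield $k((\varpi))$.*

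*Proof.* (a) Let $C'$ be the centralizer of $C$. For any $F$-subspace $V\subset D$, the graded $k[t^{\pm1}]$-module $\mathrm{gr}\,V$ has rank $\dim_FV$. Apply the double centralizer theorem to $D$ and to the division algebra $\mathrm{gr}\,D\otimes_{k[t^{\pm1}]}k(t)$. It shows that $\mathrm{gr}\,C'$ and the centralizer of $\mathrm{gr}\,C$ both have rank $n^2/\dim_FC$. Both are graded and the first lies in the second, so they are equal.

Suppose $x$ is $C^\times$-invariant modulo $\mathfrak p^i$ and $v(x)<i$. The leading term of $x$ commutes with $\mathrm{gr}\,C$, so we can remove it by subtracting an element of $C'$. Iterating gives $x\in C'+\mathfrak p^i$. Apply this to both coordinates of $p$.

(b) By (M), $F[\varpi]=k((\varpi))$ is maximal. Since $\varpi^i\in A^i$ for all $i$, its multiplicative group lies in $G$. Apply (a). ∎

A *box* is a coset $B$ that contains a commuting pair. Its *invariants* are the positive integers $f,m$ given by
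$$v(G)=f\mathbb Z,\qquad m=[A/(A\cap\mathfrak p):k].$$
A maximal subfield $E$ *meets* $B$ if $E^2\cap B\neq\emptyset$. Then $E^\times\subset G$, so the type $d$ of $E$ satisfies $f\mid d\mid m$.

A *core* of $B$ is a commuting pair in $B$ whose centralizer has value group $f\mathbb Z$ and residue degree $m$.

**Lemma 3.** *Let $E$ be a maximal subfield meeting $B$. Then $B$ has a core $p_0$ with centralizer*
$$C=M((\varpi)),\qquad M\supset k_E,\quad [M:k]=m,\quad v(\varpi)=f,\quad \varpi a=g^f(a)\varpi\ \ (a\in M).$$
*Write $M_d\subset M$ for the subfield of degree $d$ over $k$.*

1. *For $f\mid d\mid m$, the field $E_d=M_d((\varpi^{d/f}))$ is maximal of type $d$ and contains $p_0$.*
2. *$F[p_0]$ is the centre of $C$, so it contains $M_f$ and $\varpi^{m/f}$.*
3. *Any two lifts to $A$, over $k$, of its residue field are conjugate under $U$.*

*Proof.* By isotypic decomposition, the centralizer of $k_E$ in $A$ surjects onto the residue field of $A$. Lift a generator of that field to this centralizer. Hensel's lemma then gives $M\supset k_E$. The $g^f$-isotypic part of the $M$-bimodule $A^f$ contains an element $\varpi$ of valuation $f$.

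By (M), the field generated over $F$ by $M_d$ and $\varpi^{d/f}$ is maximal and equals $E_d$. So $C=M((\varpi))$ is an $F$-subalgebra containing a maximal subfield, and its centralizer is its centre. Also $C^\times\subset G$. By Lemma 2, $B$ contains a pair $p_0$ from the centre of $C$.

The centralizer of $p_0$ contains $C$ and lies in $G\cup\{0\}$. It therefore has the same residue field and value group as $C$, and so equals $C$. Statements 1 and 2 follow.

For 3, let $M,M'$ be two lifts, identified through the residue field. Decompose $1$ in the $(M,M')$-bimodule $A$. Its component for this identification lies in $U$ and conjugates $M'$ to $M$. ∎

The same construction, carried out inside the centralizer $C$ of any core, shows that $C$ has the form $M((\varpi))$. For any core $p_0$ we have $G=UC^\times$, and
$$[z,p_0]\in\Lambda\ \Longrightarrow\ z\in C+(A\cap\mathfrak p). \tag{1}$$
Indeed, if $v(z)\le0$ then $z\in G$, so its leading term can be removed by subtracting an element of $C$.

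Call a box *fine* if $j_1+j_2=1$. For $p=(X,Y)$ and $q=(X',Y')$ put
$$\beta(p,q)=\langle X'-X,Y\rangle .$$
This is invariant under simultaneous conjugation. On a fine box it satisfies $\beta(p,q)+\beta(q,q')=\beta(p,q')$.

The next lemma is what allows wild ramification.

**Lemma 4.** *If $B$ is a fine box and $q\in B$, then $\beta(q,z\cdot q)=0$ for all $z\in G$ and all $z\in A_L^\times$.*

*Proof.* For large $e$, the expression is a regular function on the algebraic group $(A/t^eA)^\times$. By §2.4 we may assume that $k$ is infinite and treat only $z\in G$.

By additivity and invariance of $\beta$, the value $\theta(z)=\beta(q,z\cdot q)$ is independent of $q\in B$, and $\theta:G\to k$ is a homomorphism. By Lemma 2(a), $\theta$ vanishes on the multiplicative group of every $F$-subalgebra contained in $G\cup\{0\}$. In particular it vanishes on $C^\times$. It remains to treat $z\in U$.

For $a\in M^\times$, the residue of $(a\varpi)^{n/f}/t$ is $N_{M/M_f}(a)^{n/m}$ times a fixed element of $M_f^\times$. This defines a dominant map between the corresponding Weil restrictions of $\mathbb G_m$. So we can choose $a$ for which the residue generates $M_f$ over $k$.

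Put $y=za\varpi$. Then $y^{n/f}/t$ has the same residue. By (M), $F[y]$ has uniformizer $y$, and its residue field is generated by $y^{n/f}/t$. Each element of $F[y]$ of valuation $i$ is therefore a convergent $k$-linear combination of Laurent monomials in $y,t$ of valuation at least $i$. These monomials lie in $A^i$, so $F[y]^\times\subset G$. Thus $\theta(z)=\theta(y)-\theta(a\varpi)=0$. ∎

## 4. Comparing boxes in $D$ and $\dot D$

Let $\sigma=1\otimes g$ act on $D_L=D\otimes_kL$. Write $O_E$ for the valuation ring of a subfield $E$.

**Lemma 5.** *Let $E\subset D$ be a maximal subfield of type $d\le2$.*

*(a) There is $c\in\varpi_E^{(1-\alpha)/(2d)}(O_E)_L^\times$ with $c\,\sigma(c)\cdots\sigma^{n-1}(c)=t^{(1-\alpha)/2}$. The fixed ring of $\dot\sigma=\operatorname{Ad}(c^2)\circ\sigma$ contains $E$ and can be identified with $\dot D$. Then $\dot D_L=D_L$, with the same filtration and pairing.*

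*(b) Suppose $d=1$. Let $E'$ be another maximal subfield of type $1$, and let $B$ be a box met by both. Then $yE'y^{-1}\subset\dot D$ for some $y\in A_L^\times$.*

*Proof.* (a) Since $E$ splits the cyclic algebra $D$, the element $t$ is a norm from $E_L$ to $E$. So some $c\in E_L^\times$ has the required norm. The algebra $E_L$ is a product of $d$ copies of $L((\varpi_E))$, permuted cyclically by $\sigma$. The $\varpi_E$-adic orders of the components of $c$ add up to $(1-\alpha)/2$, which is divisible by $d$. Multiplying $c$ by a suitable $y/\sigma(y)$ makes these orders equal.

Tensor $D$ with the cyclic algebra $(L((t))/F,g,t^{\alpha-1})$. The result has class $\alpha[D]$ and equals $\bigoplus_{i<n} D_L\tau^i$, where $\tau x=\sigma(x)\tau$ and $\tau^n=t^{\alpha-1}$. Since $(c^2\tau)^n=1$, the field $1\otimes L$ and the element $c^2\tau$ generate a copy of $\mathrm{Mat}_n(F)$ over $F$. Its centralizer is the fixed ring of $\dot\sigma$. That ring has degree $n$ and class $\alpha[D]$, so it is isomorphic to $\dot D$. Reduced traces commute with scalar extension, so the pairings agree.

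The map $\dot\sigma$ preserves each $\mathfrak p^i_L$, which therefore descends to a lattice $\mathfrak q^i\subset\dot D$. The lattice $\mathfrak q^0$ is an order, and $\mathfrak q^1$ is topologically nilpotent. So $\mathfrak q^i\subset\dot{\mathfrak p}^i$ for $i=0,1$. Taking annihilators gives the reverse inclusions. Taking products gives $\mathfrak q^i=\dot{\mathfrak p}^i$ for all $i$.

(b) Choose $c'$ for $E'$ as in (a). Then $c^2c'^{-2}\in A_L^\times$. The map $x\mapsto c^2\sigma(x)c'^{-2}$ defines a semilinear action of $\operatorname{Gal}(L/k)$ on $A_L$. Its fixed points form a left module $V$ over the local ring $\dot A=A_L\cap\dot D$, and $V_L=A_L=\dot A_L$.

So $V$ is a direct summand of a free $\dot A$-module, hence free of rank one. A generator $y$ is a unit of $A_L$ and satisfies $c^2\sigma(y)=yc'^2$. Since $c'$ commutes with $E'$, the map $\dot\sigma$ fixes $yE'y^{-1}$ pointwise. ∎

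**Proposition 6.** *Let $p,q$ be commuting pairs in a box $B=p+\Lambda$, and let $\dot p$ match $p$. Then $\dot B=\dot p+\dot\Lambda$ contains a match $\dot q$ of $q$. If $B$ is fine, we can arrange $\beta(\dot p,\dot q)=\beta(p,q)$.*

*The boxes $B$ and $\dot B$ have the same invariants. If $p$ is a core, so is $\dot p$.*

*Proof.* The first two assertions do not depend on the choice of $\dot p$. They define a transitive relation $p\to q$ on the commuting pairs of $B$. This relation holds in two cases.

(i) *$q=z\cdot p$ with $z\in G$.* Take $\dot q=\dot p$ and use Lemma 4.

(ii) *$p,q$ lie in maximal subfields $E,E'$ with $k_E=k_{E'}=\ell$.* Put $d=[\ell:k]$ and work in $D^\ell$, where both fields have type $1$. The box $B\cap(D^\ell)^2$ has exponents $\lceil j_i/d\rceil$, so it is fine if $B$ is. Apply Lemma 5 and take $\dot p=p$, $\dot q=y\cdot q$. In the fine case Lemma 4 gives $\beta(p,y\cdot q)=\beta(p,q)$.

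In general, Lemma 3 and (ii) give cores $p_0,q_0$ with $p\to p_0$ and $q_0\to q$. By Lemma 3(3), there is $z\in U$ such that $p_0$ and $z\cdot q_0$ have the same field $M$. Applying (ii) to their fields $E_m$, we get
$$p\to p_0\to z\cdot q_0\to q_0\to q .$$

It follows, using symmetry, that $B$ and $\dot B$ are met by maximal subfields of the same types. By Lemma 3, $f$ and $m$ are the least and greatest of these types. A pair in the box is a core exactly when it lies in maximal subfields of both types $f$ and $m$. This proves the last two assertions. ∎

## 5. The linear algebra of one step

Fix $j$ and put $\Lambda=\mathfrak p^j\oplus\mathfrak p^{-j}$. Let $W=p_0+\Lambda$ be a box with core $p_0=(X_0,Y_0)$. The symbols $A,U,f,m,C,M,\varpi$ now refer to $W$. The form
$$\omega(w,w')=\langle w_1,w'_2\rangle-\langle w'_1,w_2\rangle$$
on $D^2$ induces a symplectic form on
$$S=\Lambda/\mathfrak p\Lambda=S_1\oplus S_2,\qquad S_1=\mathrm{gr}^j,\quad S_2=\mathrm{gr}^{-j}.$$
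For $q\in W$, let $\bar q\in S$ be the class of $q-p_0$, and put $b(q)=\beta(p_0,q)$. The group $C^\times$ acts linearly on $S$ and preserves $b$.

Let $N\subset S$ be the image of $A\cap\mathfrak p$ under $z\mapsto[z,p_0]$. It is an $M$-bimodule stable under $C^\times$. Put $N_i=N\cap S_i$. The map $z\mapsto\nu=\overline{z\cdot p_0}$ is a surjective homomorphism $U\to N$. Direct calculation gives
$$\overline{z\cdot q}=\bar q+\nu,\qquad b(z\cdot q)=b(q)+b(z\cdot p_0)-\langle\bar q_1,\nu_2\rangle . \tag{2}$$
If $\nu_1=0$ or $\nu_2=0$, then $z$ stabilizes a fine box containing $p_0$, so $b(z\cdot p_0)=0$ by Lemma 4. Hence $b(z\cdot p_0)$ depends only on $\nu$. Call it $\kappa(\nu)$. We have
$$\kappa|_{N_1}=\kappa|_{N_2}=0,\qquad \kappa(\nu+\nu')=\kappa(\nu)+\kappa(\nu')-\langle\nu'_1,\nu_2\rangle . \tag{3}$$
A linear section of $A\cap\mathfrak p\to N$ shows that $\kappa$ is a polynomial.

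All of this also holds over $L$, with $U_L=1+(A\cap\mathfrak p)_L$ and $A_L^\times=U_LM_L^\times$. The function $\kappa$ is invariant under $C^\times$ and $(C\cap A)_L^\times$, since these groups fix $p_0$ and normalize $U_L$.

**Lemma 7.** *(a) If $q\in W$ is a commuting pair, then $\bar q\in N^\perp$, and $\omega(\bar q,a\bar q)=0$ for $a\in M$. In particular $N\subset N^\perp$.*

*(b) $F[p_0]^\times$ acts trivially on $H=N^\perp/N$. If $f\nmid j$, then $H=0$.*

*(c) If $m\nmid2j$, then $N=N_1\oplus N_2$ and $\kappa=0$.*

*Proof.* For all $x,y,z\in D$,
$$\omega\big((x,y),[z,p_0]\big)=-\big\langle z,\,[x,Y_0]+[X_0,y]\big\rangle . \tag{4}$$

(a) If $q=p_0+(x,y)$ commutes, the right side of (4) is $\langle z,[x,y]\rangle$. This vanishes for $z\in\mathfrak p$, so $\bar q\in N^\perp$. For $z=a\in M$ the left side vanishes, so $\omega(\bar q,a\bar q)=-\langle a,[x,y]\rangle=0$. Taking $q\in U\cdot p_0$ gives $N\subset N^\perp$.

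(b) Let $\mathcal B=[D,p_0]\subset D^2$. By (1), $N$ is the image of $\mathcal B\cap\Lambda$. Since $(\mathcal B\cap\Lambda)^\perp=\mathcal B^\perp+\mathfrak p\Lambda$, the space $N^\perp$ is the image of $\mathcal B^\perp\cap\Lambda$.

By (4), each $w=(x,y)\in\mathcal B^\perp$ satisfies $[x,Y_0]+[X_0,y]=0$. Hence
$$[X_0,w]=-[x,p_0],\qquad [Y_0,w]=-[y,p_0].$$
So the left and right actions of $F[p_0]$ on $\mathcal B^\perp/\mathcal B$ agree. For $e\in F[p_0]^\times$ and $w\in\mathcal B^\perp\cap\Lambda$ we obtain $e\cdot w-w\in\mathcal B\cap\Lambda$. This is the first assertion.

If $f\nmid j$, take a generator $a$ of $M_f\subset F[p_0]$. It acts on $\mathrm{gr}^{\pm j}$ as multiplication by $a/g^{\pm j}(a)\ne1$. Thus $\operatorname{Ad}(a)-1$ is invertible on $S$ and zero on $H$, so $H=0$.

(c) The $M$-bimodules $S_1,S_2$ are isotypic for different automorphisms, so $N$ splits. Now apply (3) with $\nu\in N_1$ and $\nu'\in N_2$. ∎

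Let $E\subset C$ be a maximal subfield of type at most $2$, and realize $\dot D$ inside $D_L$ by Lemma 5. Then $p_0$ is also a core of $\dot W=p_0+\dot\Lambda$. The objects $\dot W,\dot A,\dot S,\dot N,\dot H$ are the $\dot\sigma$-fixed parts of $W_L,A_L,S_L,N_L,H_L$, and the functions $b,\kappa$ are the same for both algebras.

Let $\Sigma$ be the image of the commutative group $\varpi_E^{\mathbb Z}(O_E)_L^\times$ in $\mathrm{GL}(S_L)$. Let $\mathcal R\subset\operatorname{End}(S_L)$ be its $L$-span. The adjoint $r\mapsto r^*$ with respect to $\omega$ inverts the elements of $\Sigma$.

**Lemma 8.** *For some $r\in\mathcal R^\times$, the map $\Theta=r/r^*$ restricts to an isomorphism $S\to\dot S$. It preserves the two summands and the pairing, takes $N$ to $\dot N$, and preserves $\kappa$.*

*Proof.* The finite-dimensional commutative algebra $\mathcal R$ is $\sigma$-stable. The image $\gamma\in\Sigma$ of $c$ has norm $1$, because $t$ acts trivially. By Hilbert 90 for finite-dimensional algebras [Se, X §1, Exercise 2], $\gamma=r/\sigma(r)$ for some $r\in\mathcal R^\times$. Taking adjoints gives $\gamma^{-1}=r^*/\sigma(r^*)$.

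Thus $\gamma^2\sigma(\Theta)=\Theta$, so $\Theta$ takes $\sigma$-fixed vectors to $\dot\sigma$-fixed vectors. It preserves $(S_i)_L$ and $N_L$, and $\Theta\Theta^*=1$.

Write $r=\sum r_i\gamma_i$ with $r_i\in L$ and $\gamma_i\in\Sigma$. For $\nu\in N_L$, equation (3) and the $\Sigma$-invariance of $\kappa$ give
$$\kappa(r\nu)=\sum_i\kappa(r_i\nu)-\sum_{i<l}r_ir_l\langle\gamma_l\nu_1,\gamma_i\nu_2\rangle .$$
The form $\langle\nu'_1,\nu_2\rangle$ on $N_L$ is symmetric and $\Sigma$-invariant. So this expression is unchanged when every $\gamma_i$ is inverted. Hence $\kappa(r\nu)=\kappa(r^*\nu)$. ∎

Say that a pair has *type $1$* if it lies in a maximal subfield of type $1$.

**Proposition 9.** *Suppose $f=1$ and $\gcd(j,m)=1$. Realize $\dot D$ using $E=k((\varpi))$.*

*(a) For $i=1,2$, every element of $\mathrm{pr}_i(N^\perp)$ equals $\bar q_i$ for some $q\in W$ of type $1$.*

*(b) There is a linear isomorphism $\Theta=\Theta_1\oplus\Theta_2:S\to\dot S$ that preserves the pairing, takes $N$ to $\dot N$, and has the following property. Over every admissible field, each $q\in W$ of type $1$ has a match $\dot q\in\dot W$ with*
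$$\overline{\dot q}=\Theta\bar q,\qquad b(\dot q)=b(q).$$

*Proof.* Let $T$ be the action of $\varpi$ on $S$. By Lemma 7(b), $T^m=1$ on $H$.

**(a)** Put $H_i=\mathrm{pr}_i(N^\perp)/\mathrm{pr}_i(N)$. By the normal basis theorem for $L/M$, the space $S_i=L\varpi^{\pm j}$ is a cyclic module over the polynomial ring $M[T^m]$. So is its subquotient $H_i$. Since $T^m=1$ on $H_i$, we get $\dim_MH_i\le1$.

The map $T$ is $g$-semilinear. By Galois descent, $H_1=Me_1$ and $H_2=e_2M$ for some $T$-fixed vectors $e_i$, possibly zero. In the coordinates $(ae_1,e_2a')$, the map $T$ and an element $u\in M^\times$ act by
$$T(a,a')=(g(a),g(a')),\qquad u\cdot(a,a')=(\lambda a,\lambda^{-1}a'),\quad\lambda=u/g^j(u). \tag{5}$$
Since $g^j$ generates $\operatorname{Gal}(M/k)$, Hilbert 90 shows that $\lambda$ ranges over all elements of norm $1$.

So each element of $H_i$ is fixed by some $u\varpi$. Given $x\in\mathrm{pr}_i(N^\perp)$, it follows from (2) that some $zu\varpi$ with $z\in U$ stabilizes the coset $\{q\in W:\bar q_i=x\}$. Apply Lemma 2(b).

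**(b)** We first construct $\Theta$ so that, for each $q\in W$ of type $1$,
$$\text{some } q'\in A_L^\times\cdot q \text{ satisfies } \overline{q'}=\Theta\bar q \text{ and } b(q')=b(q). \tag{6}$$
Put $w=\bar q$. The pair $q$ is fixed by an element of $G$ of valuation $1$. So the class of $w$ in $H$ is fixed by $u\varpi$ for some $u\in M^\times$.

*Case $m\ge3$.* Here $m\nmid 2j$. By Lemma 7(c), $H=H_1\oplus H_2$, and the two summands are dual. By (2) and Lemma 7(c), $b$ is constant on $A_L^\times\cdot q$. So it suffices to make the classes of $w$ and $\Theta w$ in $H_L$ conjugate under $M_L^\times$.

Let $\dot M\subset M_L$ be the residue field of $\dot A$. The map $\dot\sigma$ acts on $S_L$ as $\sigma$ times a power of $T$. Hence $\dot H_1=\dot Me_1$ and $\dot H_2=e_2\dot M$. Both $M$ and $\dot M$ are isomorphic to the subfield of $L$ of degree $m$. Choose a $k$-isomorphism $\mu:M\to\dot M$. It preserves traces and norms.

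Let $\Theta_1$ be any linear isomorphism that carries the flag $N_1\subset\mathrm{pr}_1(N^\perp)\subset S_1$ to its dotted version and induces $ae_1\mapsto\mu(a)e_1$. Let $\Theta_2$ be its inverse transpose. Then $\Theta N=\dot N$. If $H=0$, then (6) follows at once, so assume $H\ne0$.

The value $\langle ae_1,e_2a'\rangle$ is a $g$-invariant linear function of $aa'$, hence a fixed multiple of $\operatorname{Tr}(aa')$. Therefore $\Theta_2$ induces $e_2a'\mapsto e_2\mu(a')$.

Let $(a,a')$ be the coordinates of $w$. They are fixed by $u\varpi$, so (5) gives $aa'\in k$. Hence $\mu(a)\mu(a')=aa'$. Since $\mu$ preserves norms,
$$(\mu(a),\mu(a'))=(\lambda a,\lambda^{-1}a')$$
for some $\lambda\in M_L^\times$ of norm $1$. Such a $\lambda$ has the form $u'/g^j(u')$ with $u'\in M_L^\times$, where $g$ acts on the factor $M$. This proves (6).

*Case $m\le2$.* We claim that for $\xi\in S_L$ with $(1-T)\xi\in N_L$,
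$$\kappa\big((1-T)\xi\big)=\langle T\xi_1,(1-T)\xi_2\rangle . \tag{7}$$
By §2.4 it suffices to treat $\xi\in S$. Choose $z\in U$ with $\overline{z\cdot p_0}=(1-T)\xi$. Then $z\varpi$ stabilizes the coset $\{p\in W:\bar p=\xi\}$. By Lemma 2(b) it fixes some $p$ in this coset. Applying (2) to $p=z\cdot(\varpi\cdot p)$ gives (7).

Next, $L[T]w$ is isotropic. Indeed $T^2=1$ on $H$, so we only need $\omega(w,Tw)=0$. Since $g^j=g^{-j}$ on $M$,
$$Tw\equiv u^{-1}\cdot w=(g^j(u)/u)\,w\pmod N .$$
Lemma 7(a) now gives $\omega(w,Tw)=0$.

Take $\Theta=r/r^*$ from Lemma 8. Here $\Sigma$ is generated by $T$. So we may write $r$ as a Laurent polynomial $r(T)$ over $L$, with $r^*=r(T^{-1})$. Put
$$\xi=(r^*)^{-1}w\in L[T]w,\qquad \nu=\Theta w-w=(r-r^*)\xi .$$
The Laurent polynomial $r-r^*$ is divisible by $1-T^2$, so $\nu\in N_L$. Thus some $q'\in U_L\cdot q$ has $\overline{q'}=\Theta w$. The Laurent polynomial
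$$\rho=T\,\frac{r-r^*}{1-T}-r^*=\frac{Tr-r^*}{1-T}$$
satisfies $\rho^*=\rho$. By (2), (7) and isotropy,
$$b(q')-b(q)=\kappa(\nu)-\langle w_1,\nu_2\rangle=\langle\rho\xi_1,(r-r^*)\xi_2\rangle=\omega(\xi,\rho r\xi)=0 .$$
This proves (6).

*Descent, in both cases.* Lemma 5(b) gives a match $\dot q\in\dot W\cap A_L^\times\cdot q$. Let $h,h'\in\dot H$ be the classes of $\overline{\dot q}$ and $\Theta w$. By (6), the linear equation $ah=h'a$ has a nonzero solution $a\in M_L=\dot M\otimes_kL$. So it has a nonzero solution in the field $\dot M$. After conjugating $\dot q$ by $\dot A^\times$, we may therefore assume $\overline{\dot q}=\Theta w=\overline{q'}$.

Write $q'=z\cdot\dot q$ with $z\in A_L^\times$. Then $z$ stabilizes the extension to $L$ of the fine box $\dot q+(\dot{\mathfrak p}^{j+1}\oplus\dot{\mathfrak p}^{-j})$. Lemma 4 for $\dot D$ gives $b(q')-b(\dot q)=\beta(\dot q,q')=0$. So $b(\dot q)=b(q)$.

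The map $\Theta$ was chosen independently of $q$, and the argument applies to its extension to any admissible field. ∎

## 6. Proofs of the main results

### Proof of Theorem B

Suppose $\phi$ and $\dot\phi$ are defined at level $J$. For $j\ge J$, the value $Z_j(X,Y)$ is $\mathbb L^{-nj}\phi(X)$ if $v(Y)\ge1-j$, and $0$ otherwise. So the theorem holds for $j\ge J$.

Assume it holds for $j+1$ over all admissible fields. Fix an admissible field, rename it $k$, and let $p$ be a commuting pair over it. Call a commuting pair *good* if $Z_j$ and $\dot Z_j$ agree at it and its matches. We must show that $p$ is good.

**Step 1: moving within a fine box.** All the $Z_i$ and $\dot Z_i$ are conjugation invariant, by Lemma 1 and a linear change of variables. Also
$$Z_j(p)=\psi(\beta(p,q))\,Z_j(q)\qquad\text{if } q-p\in\mathfrak p^j\oplus\mathfrak p^{1-j}.$$
By Proposition 6, it suffices to find a good pair congruent to a conjugate of $p$ modulo $\mathfrak p^j\oplus\mathfrak p^{1-j}$.

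**Step 2: a finite Fourier transform.** Choose a core $p_0=(X_0,Y_0)$ of $W=p+(\mathfrak p^j\oplus\mathfrak p^{-j})$ and use the notation of §5. Define motivic functions on $S_1$ and $S_2$ by
$$\Phi(x)=\int_{x+\mathfrak p^{j+1}}\phi(X_0+u)\,\psi\langle u,Y_0\rangle\,du,\qquad \Psi(y)=\sum_{x\in S_1}\Phi(x)\,\psi\langle x,y\rangle .$$
For every $q\in W$, translating the variable of integration gives
$$Z_{j+1}(q)=\psi(-b(q))\,\Phi(\bar q_1),\qquad Z_j(q)=\psi\big(-b(q)-\langle\bar q_1,\bar q_2\rangle\big)\,\Psi(\bar q_2). \tag{8}$$
The invariance of $Z_{j+1}$, together with (2), gives at all admissible points
$$\Phi(x+\nu_1)=\psi\big(\kappa(\nu)-\langle x,\nu_2\rangle\big)\,\Phi(x)\qquad(\nu\in N). \tag{9}$$
Sum (9) over $\nu\in N_2$, where $\kappa=0$. The annihilator of $N_2$ in $S_1$ is $\mathrm{pr}_1(N^\perp)$, and $\mathbb L$ is invertible. Hence
$$\Phi(x)=0\qquad\text{for } x\notin\mathrm{pr}_1(N^\perp). \tag{10}$$
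By Proposition 6, any match $\dot p_0$ of $p_0$ is a core of a box $\dot W$ with the same invariants. The same formulas hold there.

**Step 3: passing to a centralizer.** Put $d=\gcd(j,m)$ and $\ell=M_d$. Then $W^\ell=W\cap(D^\ell)^2$ is a box for $D^\ell$ of the kind studied in §5, with $j/d$ in place of $j$. From $C=M((\varpi))$ we see that $p_0$ is a core of $W^\ell$, and that the invariants of $W^\ell$ are $\operatorname{lcm}(f,d)/d$ and $m/d$.

Since $d\mid j$, the space $S$ is the same for $W$ and $W^\ell$, and $\ell$ commutes with it. The subspace $N$ is also the same: the map $z\mapsto[z,p_0]$ is an $\ell$-bimodule map, so only the isotypic part centralizing $\ell$ contributes. The pairing, $b$ and $\kappa$ are the traces of their $\ell$-valued versions. In particular $N^\perp$ is unchanged.

The same holds in $\dot D$, for an embedding of $\ell$ and a match $\dot p_0\in(\dot D^\ell)^2$.

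**Step 4: the case $f\mid j$.** Now $f\mid d$, so Proposition 9 applies to $W^\ell$. It provides $\dot p_0$ and $\Theta$. We claim that
$$\dot\Phi(\Theta_1x)=\Phi(x)$$
at every admissible point $x$ of $S_1$. Outside $\mathrm{pr}_1(N^\perp)$, both sides vanish by (10). Otherwise, Proposition 9 gives matching pairs $q,\dot q$ with
$$\bar q_1=x,\qquad \overline{\dot q}=\Theta\bar q,\qquad b(\dot q)=b(q).$$
The claim then follows from (8) and the induction hypothesis.

Since $\Theta$ preserves the pairing, Lemma 1 gives $\dot\Psi(\Theta_2y)=\Psi(y)$. By (8) and Proposition 9(b), every pair of type $1$ in $W^\ell$ is good. By Lemma 7(a) and Proposition 9(a), one such pair $q$ has $\bar q_2=\bar p_2$. By Step 1, $p$ is good.

**Step 5: the case $f\nmid j$.** By Lemma 7, $\bar p\in N^\perp=N$. So a conjugate of $p$ under $U$ has image $0$ in $S$. By Step 1 it suffices to show that $p_0$ is good. Equations (8)–(10) give
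$$Z_j(p_0)=\mathbb L^{-\dim N_2}\Big(\sum_{\nu\in N}\psi(\kappa(\nu))\Big)\,Z_{j+1}(p_0).$$
The last factor agrees with its dotted version by induction. We compare the other two.

*The exponential sum.* If $m\nmid2j$, then $\kappa=0$ and $N$ is Lagrangian, so the sum is $\mathbb L^n$ for both algebras. Suppose $m\mid2j$. Since $f\mid m$ and $f\nmid j$, we have $m\nmid j$, so $d=m/2$. Then $E_m$ has type $2$ in $D^\ell$. Lemma 8, applied to $W^\ell$, gives a linear isomorphism $N\to\dot N$ preserving $\kappa$. So the sums agree.

*The dimension of $N_2$.* Put
$$\mathfrak a(j_1,j_2)=\{z\in\mathfrak p:[z,p_0]\in\mathfrak p^{j_1}\oplus\mathfrak p^{j_2}\}.$$
Then $N_2\cong\mathfrak a(j+1,-j)/\mathfrak a(j+1,1-j)$.

For $i\ge1$, the intersection $\mathfrak a(j_1,j_2)\cap\mathfrak p^i$ is the lattice $A^i$ of the box $p_0+(\mathfrak p^{j_1-i}\oplus\mathfrak p^{j_2-i})$. Let $f',m'$ be the invariants of that box. The image of this lattice in $\mathrm{gr}^i$ has dimension $m'$ if $f'\mid i$, and $0$ otherwise.

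By Proposition 6 these dimensions are the same for $\dot p_0$. So each $\mathfrak a(j_1,j_2)$ has the same finite codimension in $\mathfrak p$ as its dotted version has in $\dot{\mathfrak p}$. Hence $\dim N_2=\dim\dot N_2$.

Thus $p_0$ is good. This completes the induction and proves Theorems B and A. ∎

### Proof of Corollary C

Pointwise products and the substitution $x\mapsto-x$ preserve matching. We have
$$\mathcal F(\phi_1*\phi_2)=\mathcal F\phi_1\,\mathcal F\phi_2,\qquad \mathcal F\mathcal F\phi(x)=\mathbb L^{-n}\phi(-x).$$
So Theorem A shows that convolution preserves matching with values in $R$.

The map $R^0(K)\to R(K)$ is injective. Indeed, the additive retraction $[V,h]\mapsto[h^{-1}(0)]-[h^{-1}(1)]$ of [CL, §1.1] commutes with multiplication by $\mathbb L$ and preserves the span of varieties without admissible points. Convolutions of $R^0$-valued functions are $R^0$-valued, so they match in $R^0$. ∎
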